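\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Properness of constant mean curvature hypersurfaces\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete hypersurface embedded in $\R^{n+1}$ with nonzero
constant mean curvature and bounded second fundamental form is proper, for
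every $n$. In a closed manifold of positive Ricci curvature, complete embedded
constant mean curvature hypersurfaces with bounded second fundamental form are
compact. Both results come from a curvature growth estimate for stable
laminations.

\vspace{.3cm}
\noindent{\it Mathematics Subject Classification:} Primary 53A10,
Secondary 53C42, 53C12

\noindent{\it Key words and phrases:} Constant mean curvature, Calabi-Yau
problem, lamination, stability.
\end{abstract}

\section{Introduction.}

The embedded Calabi-Yau problem asks when a complete embedded hypersurface of
constant mean curvature has to be proper. For surfaces in $\R^3$, Meeks and
Rosenberg~\cite{MR} showed that a bound on the second fundamental form
suffices. This is the last step in the proof by Meeks and Tinaglia~\cite{MT}
that complete embedded surfaces of finite topology and nonzero constant mean
curvature are proper. To our knowledge, the corresponding statement in
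$\R^{n+1}$ has been available only for $n\leq 6$. We prove it in all
dimensions. Throughout, $n\geq 2$, and \emph{embedded} means injectively
immersed.

\begin{theorem}\label{euclid}
A complete connected hypersurface embedded in $\R^{n+1}$ with nonzero constant
mean curvature and bounded second fundamental form is properly embedded.
\end{theorem}

In closed manifolds the method also covers minimal hypersurfaces. We write $H$
for the average of the principal curvatures.

\begin{theorem}\label{closed}
Let $N^{n+1}$ be a closed Riemannian manifold with $\Ric>-nH^2$. A complete
connected hypersurface embedded in $N$ with constant mean curvature $H$ is
compact if and only if its second fundamental form is bounded.
\end{theorem}

The inequality has to be strict, as dense totally geodesic hypersurfaces of a
flat torus show. By the Gauss equation, Theorem~\ref{closed} implies that a
complete embedded minimal hypersurface of a round sphere is compact as soon as
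its scalar curvature is bounded from below.

Both theorems follow from one estimate. An \emph{$H$-hypersurface} will be a
connected embedded hypersurface $M$ of constant mean curvature $H$; it may be
one-sided if $H=0$. The ambient manifold $N^{n+1}$ is complete and connected,
and $B(r)$ is the open ball of radius $r$ about a fixed point of $N$. We set
\[
\La_M(r)=\max\Big\{1,\ \sup_{M\cap B(r)}|A|\Big\}\in[1,\infty],\qquad
\mathfrak h=\limsup_{r\to\infty}\frac{\log\Vol B(r)}{r},
\]
where $A$ is the second fundamental form. A two-sided hypersurface with unit
normal $\nu$ is \emph{stable} if
\[
\int V\zeta^2\leq\int|\nabla\zeta|^2,\qquad V=|A|^2+\Ric(\nu,\nu),
\]
for all compactly supported $\zeta$. Its Jacobi operator is $J=\Delta+V$.

\begin{definition}\label{adm}
Suppose that $N$ has bounded geometry: its injectivity radius is positive, and
its curvature tensor and each covariant derivative of it are bounded. The pair
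$(N,H)$ is \emph{admissible} if either
\begin{enumerate}
\item $\mathfrak h=0$ and $\Ric+nH^2\geq c$ for some $c>0$, or
\item $|H|\geq H_0(N)$, where $H_0(N)$ is the constant fixed in
Section~\ref{sec2}.
\end{enumerate}
\end{definition}

\begin{theorem}[Curvature Growth Estimates]\label{growth}
For each admissible pair $(N,H)$ there is a $\kappa>0$ with the following
property. If a complete $H$-hypersurface $M\subset N$ is not proper, or if it
is two-sided and stable, then
\[
\liminf_{r\to\infty}\frac{\log\La_M(r)}{r}\geq\kappa .
\]
\end{theorem}

The pairs $(N,H)$ in Theorems~\ref{euclid} and~\ref{closed} are admissible, so
these theorems are immediate consequences of Theorem~\ref{growth}.

Earlier properness results of this kind rest on two facts. A limit leaf in the
closure of $M$ is stable, by Meeks, P\'erez and Ros~\cite{MPR}, and in low
dimensions there are no complete stable \emph{immersed} hypersurfaces of
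nonzero constant mean curvature in $\R^{n+1}$. Whether such hypersurfaces
exist is a question of do Carmo. They were excluded for $n=3,4$ by Elbert,
Nelli and Rosenberg~\cite{ENR} and by Cheng~\cite{Ch}, for $n=5$ by Chen, Hong
and Li~\cite{CHL}, and for $n\leq 6$ by Wang~\cite{Wa}. Tinaglia and
Zhou~\cite{TZ} derived properness theorems along these lines for $n\leq4$.
This route cannot give Theorem~\ref{closed}, even for $n=3$: Chodosh, Li and
Stryker~\cite{CLS} constructed a complete two-sided stable minimal immersion
into a closed four-manifold of positive Ricci curvature. Our proof uses the
embeddedness of the limit leaves as well as their stability.

The argument has a parallel in~\cite{MT}. There, an extrinsic estimate that is special to
nonzero mean curvature is made intrinsic by a chord arc property of embedded
disks, and ``properly embedded'' can then be weakened to ``complete and
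embedded''. Here the extrinsic input is the volume of ambient balls. The role
of the chord arc property is played by the width $w$ of a gap in the
lamination. Gaps are disjoint, so ambient volume controls the intrinsic
integral of $w$ over a leaf, even if the leaf has infinite volume in a compact
region. Where the gap is thin, $w$ almost solves the Jacobi equation. Where it
is thick, stability provides a substitute for $w$. The result is a positive
solution of $\Delta v\leq-\frac c2v$ whose integral grows too slowly.

Several ingredients are classical. The separation between nearby sheets was
used as an approximate Jacobi field by Colding and Minicozzi~\cite{CM} and by
Meeks and Rosenberg~\cite{MR}. Summability of gaps is a basic tool for
codimension one foliations going back to Denjoy; see Deroin and
Kleptsyn~\cite{DK} for the study of transverse contraction by leafwise
diffusion. When there are no gaps we use an identity of Barbosa, Kenmotsu and
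Oshikiri~\cite{BKO}, who studied constant mean curvature foliations; see also
the recent work of Sampaio and da Silva~\cite{SS}. What we add is the
construction of $v$ and its use to exclude stable laminations with gaps.

Theorem~\ref{growth} allows us to drop properness from results on do Carmo's
question. The question was answered under volume growth assumptions by Alencar
and do Carmo~\cite{AC} and by Ilias, Nelli and Soret~\cite{INS}, and Niu~\cite{Niu}
has recently treated properly embedded hypersurfaces. The next corollary
assumes neither a volume bound nor properness.

\begin{corollary}\label{docarmo}
Let $M\subset\R^{n+1}$ be a complete $H$-hypersurface with $H\neq0$ and
$\log\La_M(r)=o(r)$. Then $M$ is proper and, for $r\geq1$,
\[
\Vol(M\cap B(r))\leq C(n)\,|H|^{-1}\La_M(r+3)^2\,r^{n+1}.
\]
If $M$ has finite index, then it is a round sphere.
\end{corollary}

In low dimensions no assumption on the second fundamental form is needed.

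\begin{corollary}\label{low}
Let $(N,H)$ be admissible and $n\leq5$. A complete two-sided $H$-hypersurface
in $N$ is never stable, and it is proper if it has finite index. In particular,
a closed manifold of positive Ricci curvature and dimension at most six
contains no complete embedded two-sided stable minimal hypersurface.
\end{corollary}

For $n=2$ the last statement is due to Schoen and Yau~\cite{SY}. For $n\leq5$
it was proved by Catino, Mastrolia and Roncoroni~\cite{CMR} under the
additional assumption of nonnegative sectional curvature. Those results hold
for immersions, whereas the example in~\cite{CLS} shows that embeddedness is
essential in Corollary~\ref{low}.

We do not treat minimal hypersurfaces of $\R^{n+1}$, for which
see~\cite{AM,AMT}. Nor do we remove the curvature growth hypothesis in high
dimensions; see Conjecture~\ref{conj}.

\section{The Growth Estimate for Stable Laminations.}\label{sec2}

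Two sheets in the closure of an $H$-hypersurface can touch with opposite
normals. For this reason we work in the unit tangent bundle $\pi\colon SN\to N$.
The \emph{Gauss lift} of a two-sided hypersurface is the map
$x\mapsto\nu(x)\in SN$, and our sign convention is that the mean curvature
vector is $nH\nu$. Two pieces of hypersurfaces \emph{do not cross} if, at each
common point, they are tangent and one lies locally weakly on one side of the
other.

\begin{definition}\label{lam}
An \emph{$H$-lamination} of $N$ is a nonempty closed set $X\subset SN$ that is
the union of the Gauss lifts of complete, connected, two-sided immersed
hypersurfaces of constant mean curvature $H$, called \emph{leaves}, such that:
\begin{enumerate}
\item the Gauss lifts are injective and pairwise disjoint;
\item the leaves do not cross each other or themselves;
\item $\La_X(r)<\infty$ for all $r$, where $\La_X(r)$ is the supremum of $1$ and
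of the values of $|A|$ at all points of leaves lying in $B(r)$.
\end{enumerate}
We call $X$ \emph{stable} if all of its leaves are stable.
\end{definition}

This is an oriented version of the $H$-laminations of~\cite{MPR}. The main
result of this section is the following.

\begin{theorem}[Growth of stable laminations]\label{main}
For each admissible pair $(N,H)$ there is a $\kappa>0$ such that every stable
$H$-lamination $X$ of $N$ satisfies
$\liminf_{r\to\infty}r^{-1}\log\La_X(r)\geq\kappa$.
\end{theorem}

We first fix the constants. Since $N$ has bounded geometry, smoothing the
distance $d$ to the center of $B(r)$ gives a smooth function $\rho$ with
\[
|\rho-d|\leq1,\qquad|\nabla\rho|\leq2,\qquad|\nabla^2\rho|\leq b
\]
for some $b$. Hessians are measured in the operator norm. We need numbers
$c,\eta>0$ with
\begin{equation}\label{constants}
\Ric+nH^2\geq c,\qquad n(4\eta^2+b\eta)+2n|H|\eta\leq\frac c4,\qquad
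\eta>\mathfrak h .
\end{equation}
In the first case of Definition~\ref{adm}, any small $\eta$ works. In general
$\mathfrak h$ is finite and $\Ric\geq-a$ for some $a\geq0$. Then
$c=nH^2-a$ and $\eta=\mathfrak h+1$ satisfy~\eqref{constants} for all $|H|$
larger than some constant, which we take as $H_0(N)$. Since $|A|^2\geq nH^2$,
we have $V\geq c$ on every leaf.

Let $X$ be an $H$-lamination. Fix $r\geq1$ and write $\La=\La_X(r+3)$. For a
leaf $L$, let $L_r$ be the set of points of $L$ that lie in $B(r)$, and put
$E(x,t)=\exp_x(t\nu(x))$. The first lemma collects standard local facts,
keeping track of $\La$.

\begin{lemma}\label{local}
There are constants $0<\ve_1\ll\ve_0<1$ and $C_0$, depending only on $N$, for
which the following holds. Put $s=\ve_0/\La$ and $t_0=\ve_1/\La$. For
$x\in L_{r+1}$, let $D(x)\subset L$ be the intrinsic ball of radius $s$ about
$x$.
\begin{enumerate}
\item The map $E$ embeds $D(x)\times(-s,s)$, with Jacobian at least $1/2$.
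After scaling by $\La$, the geometry of $D(x)$ is uniformly bounded.
\item If a leaf passes through $E(x,t)$ with $|t|<t_0$, then the corresponding
piece of it is the normal graph of a function $f$ on $D(x)$, with $f(x)=t$ and
$|\nabla f|\leq1/10$. We call the graph \emph{parallel} or \emph{opposite}
according as its normal is close to $\partial_tE$ or to $-\partial_tE$.
\item Over a connected open set, two parallel graphs are disjoint or equal. If
a parallel graph has $f\not\equiv0$, then $f$ has no zeros and
\[
|\nabla f|\leq C_0\La|f|,\qquad|Jf|\leq C_0\La^3f^2 .
\]
\item If $H>0$ and an opposite graph has $f>0$, then $f(x)\geq H/(C_0\La^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the metric by $\La^2$. Since $\La\geq1$, the ambient geometry remains
uniformly bounded, and now $|A|\leq1$ near $x$. The uniform graph lemma and
Schauder estimates give item~1 and bounds for the derivatives of $A$. A leaf
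passing very close to $x$ at a definite angle would cross $L$. For $\ve_1$
small this gives item~2, in fact over the ball of radius $2s$.

Let $\mathcal H(f)$ be the mean curvature of the graph of $f$ with respect to
the normal close to $\partial_tE$. Then
\[
n\mathcal H(f)=nH+Jf+Q,\qquad
|Q|\leq C(|f|+|\nabla f|)(|f|+|\nabla f|+|\nabla^2f|).
\]
For two such graphs,
$n\mathcal H(f_1)-n\mathcal H(f_2)=\mathcal L(f_1-f_2)$, where $\mathcal L$ is
a uniformly elliptic linear operator whose coefficients have bounded H\"older
norms.

If both graphs are parallel, then $\mathcal L(f_1-f_2)=0$. As they do not
cross, the strong maximum principle shows that the zero set of $f_1-f_2$ is
open. This proves the first statement of item~3. Taking $f_2=0$, the Harnack
inequality and Schauder estimates give $|\nabla f|+|\nabla^2f|\leq C|f|$ on
$D(x)$. Hence $|Jf|=|Q|\leq Cf^2$, and scaling back gives item~3.

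An opposite graph satisfies $\mathcal Lf=-2nH$. For $\ve_0$ small, the maximum
principle holds for $\mathcal L$ on $D(x)$, and $q=\ve_0^2-d_L(x,\cdot)^2$
satisfies $\mathcal Lq\geq-C$. So $f\geq 2nHq/C$, and scaling back gives
item~4.
\end{proof}

\begin{definition}\label{gap}
For a leaf $L$ and a sign $\sigma=\pm1$, the \emph{gap function}
$g_\sigma\colon L\to[0,\infty]$ is defined as follows: $g_\sigma(x)$ is the
infimum of those $t>0$ for which $X$ contains a vector based at $E(x,\sigma t)$
that makes an acute angle with $(\partial_tE)(x,\sigma t)$. We call $L$ a
\emph{limit leaf} if $g_{1}\equiv0$ or $g_{-1}\equiv0$.
\end{definition}

Thus $g_\sigma$ measures the distance to the next parallel sheet. It does not
depend on $r$.

\begin{lemma}\label{width}
Either $g_\sigma\equiv0$ on $L$, or $g_\sigma$ is locally bounded from below by
positive constants. In the second case, let $0<\tau\leq t_0/4$ and
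$w=\min\{g_\sigma,\tau\}$. Then on $L_r$:
\begin{enumerate}
\item $w$ is locally Lipschitz, with $|\nabla w|\leq C_0\La w$ almost
everywhere;
\item $w$ is smooth on $\{w<\tau\}$, where it satisfies
$|Jw|\leq C_0\La^3w^2$;
\item $\displaystyle\int_{L_r}w\leq4\Vol B(r+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply item~3 of Lemma~\ref{local} to parallel graphs whose heights over $x$
approach $\sigma g_\sigma(x)$. Whether or not $g_\sigma$ vanishes, we obtain
\[
w(z)\leq e^{C_0\La\, d_L(x,z)}\,w(x)\qquad\text{for }x\in L_{r+1},\ z\in D(x).
\]
The inequality is trivial when $w(x)=\tau$. Since $r$ is arbitrary and $L$ is
connected, this proves the dichotomy and item~1.

Suppose that $0<w(x)<\tau$. As $X$ is closed, there is a parallel graph
$\sigma f$ with $f(x)=w(x)$, and $w\leq f$ near $x$. If $w(z)<f(z)$ for some
$z$ close to $x$, then a parallel graph lies strictly between $L$ and
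$\sigma f$ over $z$. It then does so over $x$ as well, contrary to the
definition of $w(x)$. So $w=f$ near $x$, which gives item~2.

For item~3, consider the map $(x,t)\mapsto E(x,\sigma t)$ on
$\{x\in L_r,\ 0<t<w(x)\}$. It takes values in $B(r+1)$ and has Jacobian at
least $1/2$. By the area formula, it suffices to show that it is at most
two-to-one.

Suppose that a point $p$ has three preimages. Their base points are within
$t_0/2$ of each other in $N$, so the pieces of $L$ around them are pairwise
parallel or opposite. Two of these pieces are therefore parallel; let $(x,t)$
and $(x',t')$ be the corresponding preimages. If the two pieces coincide, then
$x'\in D(x)$ because the Gauss lift is injective, and item~1 of
Lemma~\ref{local} gives $(x,t)=(x',t')$. So the pieces are disjoint. After
exchanging the two points if necessary, $x'$ lies on the side $-\sigma$ of
$D(x)$. But $p$ lies on the side $\sigma$. The normal geodesic from $x'$ to $p$
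therefore meets $D(x)$ before reaching $p$. This gives $g_\sigma(x')<t'$, a
contradiction.
\end{proof}

For $\varphi\in C^2(N)$ put
\[
P(\varphi)=n|\nabla^2\varphi|+n|H||\nabla\varphi| .
\]
On any leaf we have
$\Delta_L\varphi=\operatorname{tr}_{TL}\nabla^2\varphi+nH\partial_\nu\varphi$,
and so $|\Delta_L\varphi|\leq P(\varphi)$. This bound does not involve $\La$.

The next proposition is the central step. Stability is used only here.

\begin{proposition}\label{super}
Suppose that $L$ is a stable leaf with $g_\sigma>0$, and let $K\subset L$ be a
closed ball. There is a $c_1>0$, independent of $r$, such that whenever
$K\subset L_r$ there is a continuous function $v>0$ on $L_r$ with
\begin{equation}\label{vbounds}
v\geq c_1\La^{-3-n/2}\ \text{ on }K,\qquad\int_{L_r}v\leq4\Vol B(r+1),
\end{equation}
and
\begin{equation}\label{vineq}
\frac c2\int_{L_r}v\varphi\leq\int_{L_r}v\,P(\varphi)
\end{equation}
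for every nonnegative $\varphi\in C^2_c(B(r))$.
\end{proposition}

\begin{proof}
Let $\tau=\min\{t_0/4,\ c/(2C_0\La^3)\}$ and $w=\min\{g_\sigma,\tau\}$. Since
$V\geq c$, Lemma~\ref{width} gives
\begin{equation}\label{thin}
\Delta w\leq-cw+C_0\La^3w^2\leq-\frac c2w\qquad\text{on }\{w<\tau\}.
\end{equation}

Stability and $V\geq c$ imply that the $L^2$ spectrum of $-\Delta$ on the
complete manifold $L$ lies in $[c,\infty)$. Fix a nonnegative
$\chi\in C^\infty_c(L)$ with $\chi\not\equiv0$, and let
$u=(-\Delta-\frac c2)^{-1}\chi$. Then $u$ is smooth, positive, square
integrable and independent of $r$, and $\Delta u\leq-\frac c2u$.

If $D(x)$ misses the support of $\chi$, then the local maximum principle and
the Harnack and gradient estimates on $D(x)$ give
\[
u(x)\leq C\La^{n/2}\|u\|_{L^2},\qquad|\nabla u|(x)\leq C\La\,u(x).
\]
The remaining points lie in a fixed compact subset of $L$. So there is a $C_1$,
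independent of $r$, such that
\[
u\leq C_1\La^{n/2},\qquad|\nabla u|\leq C_1\La u\qquad\text{on }L_r .
\]
Define
\[
\delta=\frac{\tau}{2C_1\La^{n/2}},\qquad v=\min\{w,\delta u\}.
\]
Then $\delta u\leq\tau/2$ on $L_r$. On the open set $\{w>\tau/2\}$ we have
$v=\delta u$. On the open set $\{w<\tau\}$, the function $v$ is the minimum of
two smooth supersolutions of $\Delta+\frac c2$, by~\eqref{thin}. These sets
cover $L_r$. Therefore
\begin{equation}\label{weak}
\frac c2\int v\zeta\leq\int\langle\nabla v,\nabla\zeta\rangle
\end{equation}
for all nonnegative Lipschitz $\zeta$ with compact support in $L_r$.

On $K$, both $g_\sigma$ and $u$ have positive lower bounds that do not depend
on $r$. Also $\delta$ is at least a fixed multiple of $\La^{-3-n/2}$. This gives
the first inequality in~\eqref{vbounds}. The second follows from $v\leq w$ and
Lemma~\ref{width}.

Since $L$ need not be proper, the restriction of $\varphi$ to $L$ need not have
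compact support. Choose compactly supported Lipschitz functions
$\zeta_k\colon L\to[0,1]$ that increase to $1$ and satisfy
$|\nabla\zeta_k|\leq1/k$. Taking $\zeta=\varphi\zeta_k$ in~\eqref{weak} and
integrating by parts gives
\[
\frac c2\int v\varphi\zeta_k\leq-\int v\zeta_k\Delta_L\varphi
-\int v\langle\nabla\zeta_k,\nabla\varphi\rangle
+\int\varphi\langle\nabla v,\nabla\zeta_k\rangle .
\]
The function $v$ is integrable on $L_r$ and $|\nabla v|\leq(C_0+C_1)\La v$. So
the last two terms tend to zero as $k\to\infty$, and~\eqref{vineq} follows.
\end{proof}

When there are no gaps, the volume measure of $N$ takes the place of $v$.

\begin{proposition}\label{nogap}
Suppose that $g_1\equiv g_{-1}\equiv0$ on every leaf of $X$. Then
\[
c\int_N\varphi\leq\int_NP(\varphi)
\]
for every nonnegative $\varphi\in C_c^2(N)$.
\end{proposition}

\begin{proof}
Let $x\in L_r$, and let $T\subset(-t_0,t_0)$ be the set of heights of parallel
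graphs over $x$. This set is relatively closed and contains $0$. By hypothesis,
each parallel graph is a limit of parallel graphs from both sides. So no point
of $T$ is an endpoint of a complementary interval, and $T=(-t_0,t_0)$.

It follows that exactly one parallel graph passes through each point of $N$
near $x$. Hence $\pi\colon X\to N$ is a local homeomorphism. It is proper
because $X$ is closed, so it is a finite covering. Give $X$ the pulled back
metric. The normals of the leaves define a unit vector field $\nu$ on $X$. This
field is locally Lipschitz: along a leaf its derivative is bounded by $|A|$,
and across the leaves it is controlled by the estimate
$|\nabla f|\leq C_0\La|f|$.

At a point where $\nu$ is differentiable, $\nabla\nu$ takes values in
$\nu^\perp$ and restricts to $-A$ on $\nu^\perp$. Therefore
\[
\Div\nu=-nH,\qquad\operatorname{tr}(\nabla\nu\circ\nabla\nu)=|A|^2 .
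\]
Every smooth vector field $Y$ satisfies
\[
\Div\big(\nabla_YY-(\Div Y)Y\big)=\Ric(Y,Y)
+\operatorname{tr}(\nabla Y\circ\nabla Y)-(\Div Y)^2 .
\]
By approximation in $W^{1,2}_{\rm loc}$, this holds weakly for locally
Lipschitz fields. For $Y=\nu$ it says that $\Div(\nabla_\nu\nu)=V$. Pulling
$\varphi$ back to $X$ and integrating by parts twice, we get
\[
\int_XV\varphi=-\int_X\langle\nabla_\nu\nu,\nabla\varphi\rangle
=\int_X\big(\nabla^2\varphi(\nu,\nu)-nH\partial_\nu\varphi\big)
\leq\int_XP(\varphi).
\]
Now use $V\geq c$ and divide by the degree of the covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a smooth $\theta\colon\R\to[0,1]$ that equals $1$ on $(-\infty,-3]$ and $0$
on $[-2,\infty)$. Put
\[
\varphi_r=e^{-\eta\rho}\,\theta(\rho-r)\in C^2_c(B(r)).
\]
By~\eqref{constants}, $P(e^{-\eta\rho})\leq\frac c4e^{-\eta\rho}$. The
derivatives of $\theta(\rho-r)$ are bounded and are supported where
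$\rho\geq r-3$. Hence
\begin{equation}\label{test}
P(\varphi_r)\leq\frac c4\varphi_r+C_2e^{-\eta r}\qquad\text{on }B(r),
\end{equation}
with $C_2$ independent of $r$.

If all gap functions vanished, Proposition~\ref{nogap} and~\eqref{test} would
give
\[
\frac{3c}4\int_N\varphi_r\leq C_2e^{-\eta r}\Vol B(r).
\]
This is impossible for large $r$, because $\eta>\mathfrak h$ and the left side
is bounded away from zero.

So $g_\sigma>0$ on some leaf $L$, for some sign $\sigma$. Fix $L$, $\sigma$ and
a closed ball $K\subset L$. For large $r$ we have $K\subset L_r$ and
$\varphi_r=e^{-\eta\rho}$ on $K$. Proposition~\ref{super} and~\eqref{test} give
\[
\frac{c\,c_1}{4}\,\La_X(r+3)^{-3-n/2}\int_Ke^{-\eta\rho}
\leq\frac c4\int_{L_r}v\varphi_r
\leq4C_2e^{-\eta r}\Vol B(r+1).
\]
Taking logarithms proves the theorem, with
$\kappa=2(\eta-\mathfrak h)/(n+6)$.
\end{proof}

\section{Limit leaves and properness of $H$-hypersurfaces.}\label{sec3}

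Calabi asked whether a complete minimal hypersurface of Euclidean space must be
unbounded. For embedded surfaces of finite topology in $\R^3$, Colding and
Minicozzi~\cite{CM} proved the stronger conclusion of properness. In higher
dimensions the situation is different. Aryan and McWeeney~\cite{AM} constructed
complete embedded minimal hypersurfaces of $\R^{n+1}$ that are not proper, for
every $n\geq3$. Aryan, McWeeney and Tinaglia~\cite{AMT} have studied the
problem in $\R^4$ under bounded geometry assumptions.

In this section we deduce the results of the introduction from
Theorem~\ref{main}. We will use the following theorem of Meeks, P\'erez and
Ros~\cite[Theorem~1]{MPR}. In it, ``lamination'' has its usual meaning of a
closed set with a local product structure, and the ambient manifold need not be
complete.

\begin{theorem}\label{mpr}
Consider a codimension one lamination of a Riemannian manifold by hypersurfaces
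of the same constant mean curvature. Every leaf that is contained in the
closure of the union of the other leaves is stable.
\end{theorem}

Given an $H$-hypersurface $M$, let $\widehat M\subset SN$ be the set of unit
normals with respect to which $M$ has mean curvature $H$. There is one such
normal at each point if $H\neq0$, and there are two if $H=0$.

\begin{proposition}\label{limit}
Let $M$ be a complete $H$-hypersurface with $\La_M(r)<\infty$ for all $r$. Then
the closure $X$ of $\widehat M$ is an $H$-lamination with $\La_X=\La_M$. If $M$
is not proper, then the union $X'$ of the limit leaves of $X$ is a stable
$H$-lamination.
\end{proposition}

\begin{proof}
Let $\xi_k\in\widehat M$ converge to $\xi\in X$. Intrinsic balls of a fixed small
radius about the points $\pi(\xi_k)$ subconverge smoothly to a disk of mean
curvature $H$, whose Gauss lift contains $\xi$ and lies in $X$. Since $M$ is
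embedded, no two of these limit disks cross. By the strong maximum principle,
two of them whose Gauss lifts share a point agree near that point. So the disks
fit together to form leaves with injective, pairwise disjoint Gauss lifts. The
leaves are complete, because the radii of the disks are bounded from below over
bounded subsets of $N$. This proves the first statement.

By Lemma~\ref{width}, a point $\xi\in X$ belongs to $X'$ exactly when it is a
limit of distinct parallel graphs over the leaf through $\xi$. In particular
$X'$ is closed. Indeed, if points of $X'$ converge to $\xi$, then either they
eventually lie on the leaf through $\xi$, or they lie on infinitely many
distinct parallel graphs that converge to it.

Suppose that $M$ is not proper. Then there are points $x_k\in M$, at mutual
intrinsic distance at least $2$, that remain in a compact subset of $N$. After
passing to a subsequence, their normals converge to some $\xi\in X$. For large
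$k$ the points $x_k$ lie on distinct parallel graphs over the leaf through
$\xi$. So $\xi\in X'$, and $X'$ is an $H$-lamination.

Finally, let $L$ be a limit leaf and $U\subset L$ a relatively compact domain.
For small $t_1$, the map $E\colon U\times(-t_1,t_1)\to N$ is a local
diffeomorphism; give its domain the pulled back metric. By Lemma~\ref{local},
the parallel graphs pull back to a lamination of $U\times(-t_1,t_1)$ by
hypersurfaces of mean curvature $H$. The leaf $U\times\{0\}$ lies in the closure
of the other leaves, so it is stable by Theorem~\ref{mpr}. As $U$ is arbitrary,
$L$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
We may assume that $\La_M(r)<\infty$ for all $r$. If $M$ is not proper, apply
Theorem~\ref{main} to $X'$, noting that $\La_{X'}\leq\La_M$. If $M$ is proper,
two-sided and stable, apply it to $X=\widehat M$.
\end{proof}

We next prove the two corollaries. The first part of the following argument is
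the one-sided regular neighborhood property of Meeks and Tinaglia~\cite{MT2},
with explicit dependence on the curvature.

\begin{proof}[Proof of Corollary~\ref{docarmo}]
Orient $M$ so that $H>0$. By Theorem~\ref{growth}, $M$ is proper. So it
separates $\R^{n+1}$ into two domains, and $\nu$ points into one of them.

Apply Lemma~\ref{local} to $X=\widehat M$. If the normal segment issuing from
$x\in M\cap B(r)$ first returns to $M$ at a time $t<t_0$, then it leaves that
domain through an opposite graph. This graph is disjoint from $D(x)$, so
$t\geq H/(C_0\La^2)$ by item~4. Since $H\leq\La$, we conclude that
$g_1\geq\tau$ on $M\cap B(r)$, where $\tau=H/(C\La^2)\leq t_0/4$ and $C$ depends
only on $n$. Item~3 of Lemma~\ref{width} now gives the volume estimate. In
particular, $\Vol(M\cap B(r))$ grows subexponentially.

Suppose that $M$ is noncompact and has finite index. Then $M$ is stable outside
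a compact set~\cite{FC}. Choose a smooth $\psi\colon M\to[0,1]$ that vanishes
near this set and equals $1$ outside a larger compact set. By the volume
estimate, $\zeta=\psi e^{-\beta|x|}$ is a $W^{1,2}$ limit of compactly
supported test functions, for every $\beta>0$. Hence
\[
nH^2\int\zeta^2\leq\int|\nabla\zeta|^2
\leq2\beta^2\int\zeta^2+2\int|\nabla\psi|^2 .
\]
Letting $\beta\to0$ shows that $M$ has finite volume. This is impossible for a
noncompact proper hypersurface of bounded mean curvature, by the monotonicity
formula. So $M$ is compact, and it is a round sphere by Alexandrov's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{low}]
For $2\leq n\leq5$, every complete two-sided stable minimal hypersurface
immersed in $\R^{n+1}$ is flat; see~\cite{dCP,FS,Po} for $n=2$,
and~\cite{CL},~\cite{CLMS} and~\cite{Ma} for $n=3$, $4$ and $5$.

Let $M$ have finite index, so that it is stable outside a compact set. If $|A|$
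were unbounded, we could rescale about points of almost maximal curvature in a
divergent sequence of unit intrinsic balls. The limit would be a complete,
two-sided, stable minimal hypersurface in $\R^{n+1}$ that is not flat. So
$\La_M$ is bounded, and Theorem~\ref{growth} shows that $M$ is proper and is not
stable.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{limit} shows that the limit leaves of any
$H$-lamination form a stable $H$-lamination, if there are any. So if $N$ is
closed and $\Ric>-nH^2$, then an $H$-lamination of $N$ has no limit leaves, and
it consists of finitely many compact leaves.
\end{remark}

A properly embedded hypersurface has bounded second fundamental form on each
compact subset of the ambient space. Theorem~\ref{growth} suggests that, for
nonzero mean curvature, this necessary condition is also sufficient.

\begin{conjecture}\label{conj}
A complete $H$-hypersurface $M\subset\R^{n+1}$ with $H\neq0$ is proper if and
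only if $\La_M(r)<\infty$ for all $r$.
\end{conjecture}

For $n\leq6$ this follows from Proposition~\ref{limit} and the nonexistence
results for stable hypersurfaces quoted in the introduction. In any dimension,
Theorem~\ref{growth} and scaling show that a counterexample must satisfy
$\La_M(r)\geq e^{\kappa_n|H|r}$ for all large $r$, where $\kappa_n>0$ depends
only on $n$.

\end{document}
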